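\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[in]{fullpage}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\DAs}{\mathsf{DAs}}
\newcommand{\Mag}{\mathsf{Mag}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\op}{\mathrm{op}}

\title{The Specht problem for noncommutative Novikov algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An associative algebra with a derivation is a noncommutative Novikov algebra for the operations $xy'$ and $x'y$. The algebras obtained in this way from a variety $\V$ generate its derived variety $D\V$. We solve the finite basis problem and the Specht problem for $D\V$ for every variety $\V$ of associative algebras over a field of zero characteristic. If $\V$ is proper, both answers are positive exactly when $\V$ contains neither a certain four-dimensional algebra of triangular matrices nor its opposite. We also determine when $D\V$ satisfies the descending chain condition on subvarieties. For a variety generated by a unital PI-algebra, all three properties are equivalent to Lie nilpotence. In particular, Novikov dialgebras have the Specht property, while the noncommutative Novikov algebra of $n\times n$ polynomial matrices has no finite basis of identities for $n\ge 2$.
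\end{abstract}

\maketitle

\section{Introduction}

A \emph{noncommutative Novikov algebra} is a vector space with two bilinear operations $\prec$ and $\succ$ subject to the identities
\begin{gather*}
x\succ(y\prec z)=(x\succ y)\prec z,\\
(x\prec y)\succ z-x\succ(y\succ z)=x\prec(y\succ z)-(x\prec y)\prec z.
\end{gather*}

These identities go back to Loday \cite{Lod}, who observed that they hold for the operations
\[
x\prec y=xy',\qquad x\succ y=x'y
\]
on any associative algebra with a derivation $x\mapsto x'$. The name comes from the work of Sartayev and Kolesnikov \cite{SK}. If the associative algebra ranges over a variety $\V$ and the derivation is arbitrary, the resulting algebras generate the \emph{derived variety} $D\V$. By a theorem of Dzhumadil'daev and L\"ofwall \cite{DL}, the variety derived from commutative algebras is that of ordinary Novikov algebras.

Our goal is to decide, for every variety $\V$ of associative algebras over a field $\kk$ of zero characteristic, which finiteness properties the identities of $D\V$ have. We consider two such properties: the existence of finite bases, and the stabilization of chains of subvarieties.

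\subsection{Finite bases of identities}
A variety has the \emph{Specht property} if it and all its subvarieties are finitely based. Kemer \cite{Kem} proved this for associative algebras, and Dotsenko, Ismailov and Umirbaev \cite{DIU} proved it for Novikov algebras. These two theorems do not extend to all noncommutative Novikov algebras. Indeed, an algebra satisfying $x(yz)=0$ becomes one if we put $x\succ y=xy$ and $x\prec y=0$, and L'vov \cite{Lv} constructed such an algebra with no finite basis of identities. It is therefore natural to ask for which $\V$ the variety $D\V$ has the Specht property.

Even the finite basis property of $D\V$ itself is not clear. The problem of finding the identities of derived varieties was studied by Kolesnikov, Sartayev and Orazgaliev \cite{KSO}, who identified the operad of $D\V$ with the Manin white product of the operad of $\V$ and the Novikov operad. Finite bases are known when $\V$ consists of all associative algebras \cite{KSO,SK} or of perm algebras, where one obtains Novikov dialgebras \cite{MS}. However, the white product description gives no bound on the degrees of defining identities. Kolesnikov and Sartayev \cite{KS} recently showed that a white product can differ from its quadratic approximation.

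Both questions turn out to be governed by one algebra, the span
\[
A=\kk e_{12}+\kk e_{13}+\kk e_{23}+\kk e_{33}
\]
of four matrix units. Let $\V$ be a proper variety of associative algebras. We prove that if $\V$ contains $A$ or the opposite algebra $A^{\op}$, then $D\V$ is not finitely based, and that otherwise $D\V$ has the Specht property (Theorem~\ref{th:Specht}). The commutative case is the characteristic zero theorem of \cite{DIU}.

\subsection{Chains of subvarieties}
A variety without a finite basis may still have the property that each of its subvarieties is defined by finitely many additional identities. This is the descending chain condition on subvarieties. To describe when it holds for $D\V$, we use the Peirce components
\[
R_{ij}=\{x\in R: ex=ix,\ xe=jx\},\qquad i,j\in\{0,1\},
\]
of an algebra $R$ with an idempotent $e$. Consider the following conditions on $\V$, each imposed for all $R\in\V$ and all idempotents $e\in R$:
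\begin{gather}
R_{00}R_{01}=R_{10}R_{00}=0,\tag{P1}\label{P1}\\
R_{00}R_{00}R_{01}=R_{10}R_{00}R_{00}=R_{00}R_{01}R_{10}=R_{01}R_{10}R_{00}=0.\tag{P2}\label{P2}
\end{gather}
The first one is a restatement of $A,A^{\op}\notin\V$. We prove that the second, strictly weaker, one is equivalent to the descending chain condition for $D\V$, and that $D\V$ has at least a continuum of subvarieties when it fails (Theorem~\ref{th:DCC}).

\subsection{Differential monomials and Higman's lemma}
Sartayev and Kolesnikov \cite{SK} described free noncommutative Novikov algebras in terms of differential monomials. We evaluate these monomials on a Grassmann envelope provided by Kemer's representability theorem, record each evaluation as a word, and apply Higman's lemma \cite{Hig} to leading words. Three ingredients of this step are taken from \cite{DIU}: an undifferentiated variable is declared incomparable to differentiated ones, leading terms are selected by counting undifferentiated variables, and homogeneity guarantees that there are enough of those variables.

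To obtain a finite basis of $D\V$ itself, we need a chain condition for subspaces of a tensor square that are closed under substitutions only. In the absence of multiplications, we imitate them by substitutions into certain marked variables. The marking is by first occurrences, as in the Gr\"obner theory of surjections of Sam and Snowden \cite{SS}.

\subsection{Structure of the paper}
Section~\ref{sec:recoll} collects the background material. Section~\ref{sec:neg} contains the negative results, which are proved by direct evaluation. In Section~\ref{sec:pos}, we introduce leading words, establish the chain conditions, and deduce the two classification theorems and their corollaries.

\section{Recollections}\label{sec:recoll}

The ground field $\kk$ always has zero characteristic. Algebras need not be unital, and $\V$ always denotes a variety of associative algebras. We call $\V$ \emph{proper} if it does not contain all associative algebras.

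\subsection{Operads}
We only use basic terminology, for which we refer to \cite{LV}. The operad $\calP$ of a variety consists of the spaces $\calP(m)$ of multilinear elements in $x_1,\ldots,x_m$ of the free algebra. Subvarieties correspond bijectively to ideals of $\calP$. If $\calP$ is generated by binary operations, the ideal generated by a set $F$ is spanned by compositions along rooted trees in which one vertex carries an element of $F$, the other vertices carry binary generators, and the leaves carry distinct variables. A \emph{subtree} will mean a leaf, or a vertex together with everything that is substituted into it.

We write $\calP^{[1]}=\calP$ and
\[
\calP^{[2]}(m)=\bigoplus_{\{1,\ldots,m\}=X\sqcup Y}\calP(X)\otimes\calP(Y),
\]
where $X$ and $Y$ are nonempty and $\calP(X)$ is the space of multilinear elements in the variables indexed by $X$. A \emph{right submodule} of $\calP^{[2]}$ is a collection of subspaces closed under permuting variables and under substituting elements of $\calP$ for variables.

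\subsection{Derived varieties}
Let $\DAs$ be the operad of noncommutative Novikov algebras. We give the derivative $x^{(a)}$ the \emph{weight} $a-1$, and extend the weight additively to products.

\begin{proposition}[{\cite[Lemma~1 and Th.~1]{SK}}]\label{prop:weight}
The formulas $x\prec y=xy'$ and $x\succ y=x'y$ identify $\DAs(m)$ with the span of all multilinear noncommutative differential monomials of weight $-1$ in $x_1,\ldots,x_m$.
\end{proposition}

Thus, each $f\in\DAs(m)$ is uniquely written as
\[
f=\sum_{\alpha_1+\cdots+\alpha_m=m-1}f_\alpha\bigl(x_1^{(\alpha_1)},\ldots,x_m^{(\alpha_m)}\bigr)
\]
with multilinear associative polynomials $f_\alpha$. Let $I$ be the collection of multilinear identities of $\V$, and let $DI\subset\DAs$ consist of those $f$ for which all $f_\alpha$ belong to $I$.

\begin{proposition}\label{prop:DI}
The ideal of multilinear identities of $D\V$ is $DI$. If $R$ generates $\V$, then $R[t]$ with the derivation $d/dt$ generates $D\V$.
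\end{proposition}

\begin{proof}
Elements of $DI$ clearly vanish in $D\V$. Conversely, substituting $x_p=r_pt^{\alpha_p}/\alpha_p!$ with $r_p\in R$ into $f$ and setting $t=0$ gives $f_\alpha(r_1,\ldots,r_m)$.
\end{proof}

Reversing all monomials is an automorphism of $\DAs$, so the properties that we study are preserved when $\V$ is replaced by the opposite variety.

\begin{proposition}\label{prop:A}
The variety $\V$ satisfies \eqref{P1} if and only if it contains neither $A$ nor $A^{\op}$.
\end{proposition}

\begin{proof}
For $e=e_{33}$, we have $e_{13}\in A_{00}A_{01}$. Conversely, suppose that $R\in\V$ contains $a\in R_{00}$ and $b\in R_{01}$ with $ab\ne0$. The elements $at_1$, $abt_1t_2$, $bt_2$, $e$ of $R\otimes\kk[t_1,t_2]/(t_1^2,t_2^2)\in\V$ span a subalgebra isomorphic to $A$. The other half of \eqref{P1} is symmetric.
\end{proof}

\subsection{Grassmann envelopes}
Let $G=G^{\mathrm{ev}}\oplus G^{\mathrm{odd}}$ be the unital Grassmann algebra of countable rank. The Grassmann envelope of an associative superalgebra $B$ is $G(B)=B^{\mathrm{ev}}\otimes G^{\mathrm{ev}}+B^{\mathrm{odd}}\otimes G^{\mathrm{odd}}$. We shall use two standard facts, both over an algebraically closed field.
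\begin{itemize}
\item Every proper variety is generated by $G(B)$ for some finite-dimensional superalgebra $B$. This is Kemer's representability theorem \cite{Kem}; see also \cite[Th.~3]{Sv}.
\item Such a superalgebra is the direct sum of its radical $J$, a nilpotent graded ideal, and a graded subalgebra which is a product of simple superalgebras. Each simple factor is either a matrix superalgebra $M_{p,q}(\kk)$ or $M_n(\kk\oplus\kk c)$, where $c$ is odd and $c^2=1$ \cite[Ch.~3]{GZ}.
\end{itemize}

\section{Infinite systems of identities}\label{sec:neg}

\subsection{Derived varieties without a finite basis}
Our first result applies to every proper variety containing $A$, whatever its identities are.

\begin{theorem}\label{th:nfb}
If a proper variety $\V$ contains $A$ or $A^{\op}$, then the ideal $DI$ of $\DAs$ is not finitely generated.
\end{theorem}

\begin{proof}
By symmetry, we may assume that $A\in\V$. Choose $g(x_1,\ldots,x_r)\in I$ in which $x_1\cdots x_r$ has coefficient $1$. Let $\Lambda=\kk[\eta_1,\ldots,\eta_r]$, put $\eta_{r+1}=0$, and equip $M_{r+1}(\Lambda)$ with the $\Lambda$-linear derivation
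\[
e_{ij}'=(\eta_i-\eta_j)e_{ij}.
\]
For $m\ge r$, substitute $x_i=e_{i,i+1}$ for $i\le r$ and $x_i=e_{r+1,r+1}$ for $r<i\le m$. The value of $h\in\DAs(m)$ has the form $\pi(h)e_{1,r+1}$ with $\pi(h)\in\Lambda$. If $\alpha_1+\cdots+\alpha_r=m-1$, then
\[
\pi\Bigl(g\bigl(x_1^{(\alpha_1)},\ldots,x_r^{(\alpha_r)}\bigr)x_{r+1}\cdots x_m\Bigr)=\prod_{i=1}^r(\eta_i-\eta_{i+1})^{\alpha_i}.
\]
Hence $\pi(DI(m))$ contains all homogeneous polynomials of degree $m-1$.

Suppose that $DI$ is generated in arities at most $n$. Then $DI(m)$ is spanned by trees $T$ having one vertex labelled by some $f\in DI$ of arity at most $n$ and all other vertices labelled by $\prec$ or $\succ$. No vertex is unary, since $A\ne0$. Consider such a tree with $\pi(T)\ne0$. Each of its subtrees evaluates to a nonzero $\Lambda$-multiple of a matrix unit $e_{ij}$, and we call $(i,j)$ the \emph{type} of the subtree. Either $i=j=r+1$ and the subtree contains none of $x_1,\ldots,x_r$, or $i<j$ and it contains precisely $x_i,\ldots,x_{j-1}$ among those variables. If $j\le r$, it contains no other variables, so there are at most $r^2$ subtrees with $j\le r$. The polynomial $\pi(T)$ is a linear combination of products of linear forms, to each of which a subtree of type $(i,j)$ contributes at most $n$ factors $\eta_i-\eta_j$.

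Since the value at the vertex $f$ is nonzero, the types of its arguments are, in some order,
\[
(i_0,i_1),\ (i_1,i_2),\ \ldots,\ (i_{q-1},i_q),\qquad i_0<\cdots<i_q,
\]
and possibly several copies of $(r+1,r+1)$; the latter occur only if $q=0$ or $i_q=r+1$. If $q\le2$, the corresponding matrix units generate a $\kk$-algebra that embeds into $A$. All $f_\alpha$ vanish on it, which is impossible. Hence $q\ge3$, and in particular $i_2\le r$.

There is no subtree of type $(i_1,r+1)$. Indeed, such a subtree would contain $x_{i_1}$ and $x_{i_2}$, which belong to different arguments of $f$. It would therefore contain the vertex $f$, and with it the variable $x_{i_0}$, although $i_0<i_1$. It follows that $\eta_{i_1}$ is contributed only by subtrees with $j\le r$, so the degree of $\pi(T)$ in $\eta_{i_1}$ is at most $nr^2$.

Consequently, the monomial $(\eta_1\cdots\eta_r)^{nr^2+1}$ occurs in none of the polynomials $\pi(T)$. For $m=r(nr^2+1)+1$, this contradicts the description of $\pi(DI(m))$.
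\end{proof}

\subsection{Independent identities}
We next construct identities that are independent modulo $DI$. The first family below is modelled on the products $x_1^{(j)}x_2^{(j)}$, a familiar source of infinitely generated differential ideals going back to Ritt \cite{Ritt}; see also the concluding remark of \cite{DIU}.

\begin{theorem}\label{th:indep}
If $\V$ does not satisfy \eqref{P2}, there is an infinite sequence of elements of $\DAs$ none of which belongs to the ideal generated by $DI$ and the other elements of the sequence.
\end{theorem}

\begin{proof}
By symmetry, we may assume that $R_{00}R_{00}R_{01}\ne0$ or $R_{00}R_{01}R_{10}\ne0$ for some $R\in\V$ with an idempotent $e$. We evaluate in $R[t,t^{-1}]$ with the derivation $t\,d/dt$, where $DI$ vanishes. Our elements will have increasing arities. It is thus enough to find, for each of them, a substitution at which it is nonzero while every tree of the same arity built from an earlier element vanishes. Every such tree has a vertex labelled by $\prec$ or $\succ$.

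Suppose first that $a_1a_2b\ne0$ with $a_1,a_2\in R_{00}$ and $b\in R_{01}$. Put
\[
f_j=x_1^{(j)}x_2^{(j)}[x_3,x_4]\,x_5\cdots x_{2j+1},\qquad j\ge2.
\]
At $x_1=a_1t$, $x_2=a_2t^{-1}$, $x_3=b$ and $x_4=\cdots=x_{2j+1}=e$, its value is $(-1)^ja_1a_2b$. Suppose that a tree with a vertex $f_i$, $i<j$, has a nonzero value. The derivation annihilates the value of any subtree containing both or neither of $x_1,x_2$. So each of the first two arguments of $f_i$ contains exactly one of these variables. The commutator is nonzero, so $x_3$ lies in the third or the fourth argument. As $e$ annihilates $a_1$ and $a_2$ on both sides, the first two arguments are single variables. Now each input of a vertex $\prec$ or $\succ$ contains both or neither of $x_1,x_2$, so the value at that vertex is zero, a contradiction.

Suppose next that $abc\ne0$ with $a\in R_{00}$, $b\in R_{01}$ and $c\in R_{10}$. Put
\[
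g_m=x_1^{(m-1)}[x_2,x_3]\,x_4\cdots x_{m-2}\,[x_{m-1},x_m],\qquad m\ge6.
\]
At $x_1=at$, $x_2=b$, $x_m=c$ and $x_3=\cdots=x_{m-1}=e$, its value is $abct$. Suppose that a tree with a vertex $g_n$, $n<m$, has a nonzero value. The first argument of $g_n$ contains $x_1$, and each of the two commutators involves one of $x_2,x_m$. Hence the first argument is $x_1$ itself, and the value at the vertex $g_n$ is a scalar multiple of $abct$. This element is annihilated by $e$ on both sides, and all variables outside that vertex are equal to $e$. So $g_n$ is the root. A vertex $\prec$ or $\succ$ must then lie inside an argument not containing $x_1$, where its value is zero, a contradiction.
\end{proof}

\section{Finite systems of identities}\label{sec:pos}

In this section, we prove the converses of Theorems~\ref{th:nfb} and~\ref{th:indep}. Both will follow from one statement about chains.

\begin{theorem}\label{th:ACC}
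Let $\calP=\DAs/DI$.
\begin{itemize}
\item[(I)] If $\V$ satisfies \eqref{P2}, then ideals of $\calP$ satisfy the ascending chain condition.
\item[(II)] If $\V$ satisfies \eqref{P1}, then right submodules of $\calP^{[2]}$ satisfy the ascending chain condition.
\end{itemize}
\end{theorem}

We treat the two cases together, putting $s=1$ in case~(I) and $s=2$ in case~(II). Algebras over $\overline{\kk}$ satisfying $I$ belong to $\V$ as $\kk$-algebras, and extension of scalars preserves strict inclusions. So we may assume that $\kk$ is algebraically closed until the theorem is proved. Note that \eqref{P2} holds in both cases. Since it fails for $M_2(\kk)$, the variety $\V$ is proper, and we fix a finite-dimensional superalgebra $B$ with radical $J$ such that $G(B)$ generates $\V$.

\subsection{Products in the superalgebra}
Tensoring homogeneous elements with disjoint Grassmann monomials, we see that the conditions on Peirce components hold in $B$ for all even idempotents. If $e$ and $\tilde e$ are orthogonal even idempotents, then \eqref{P2} gives $\tilde eBe=\tilde e\cdot\tilde e\cdot\tilde eBe=0$. Hence each simple factor of the semisimple part of $B$ is $\kk e_i$ or $\kk e_i\oplus\kk c_i$, where $e_1,e_2,\ldots$ are orthogonal even idempotents and $c_i$ is odd with $c_i^2=e_i$.

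Put $e_0=1-\sum_{i\geq1}e_i$ in the algebra obtained by adjoining a unit, and let $B_{ij}=e_iBe_j$. Then $B_{ij}=0$ whenever $i$ and $j$ are distinct and nonzero. We fix a basis of $B$ consisting of the elements $e_i$ ($i\ge1$), the elements $c_i$, and homogeneous elements of the spaces $J\cap B_{ij}$. Basis elements of the last kind are called \emph{radical}, and those in $B_{00}$ are also called \emph{inert}. Every basis element that is not inert lies in $B_{0i}$, $B_{i0}$ or $B_{ii}$ for a unique $i\ne0$, its \emph{index}.

\begin{lemma}\label{lem:walk}
Let $b_1\cdots b_m$ be a nonzero product of basis elements, not all inert. Then all factors that are not inert have the same index $i$. In case \textup{(II)}, no factor is inert. In case \textup{(I)}, at most one factor is inert. If there is one, then the product lies in $Be_i$ when it has at least as many factors in $B_{0i}$ as in $B_{i0}$, and in $e_iB$ otherwise.
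\end{lemma}

\begin{proof}
Regard a factor in $B_{ij}$ as a step from $i$ to $j$. The product is then a walk, and inert factors are loops at $0$. The walk cannot visit distinct nonzero vertices $i$ and $j$, since $B_{ij}=0$.

A maximal run of loops at $0$ is either followed by a step from $0$ to $i$ or preceded by a step from $i$ to $0$. So \eqref{P1} forbids such runs, and \eqref{P2} forces them to have length one. Furthermore, no part of the walk can start and end at $0$, visit $i$, and contain a loop at $0$: it would contain a subproduct from $B_{00}B_{0i}B_{i0}$ or $B_{0i}B_{i0}B_{00}$, and these spaces vanish by \eqref{P2}. Hence there is at most one loop at $0$, and if there is one, the walk starts or ends at $i$. It ends at $0$ only if it starts at $i$, that is, only if it has more steps from $i$ to $0$ than from $0$ to $i$. Conversely, a walk with more steps from $i$ to $0$ than from $0$ to $i$ starts at $i$.
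\end{proof}

\subsection{Leading words}
A \emph{letter} is a triple $\ell=(a,b,\gamma)$ consisting of an \emph{order} $a=a(\ell)\ge0$, a basis element $b=b(\ell)$, and a \emph{colour} $\gamma\in\{1,\ldots,s\}$. Its weight is $a-1$. The terms ``radical'', ``inert'' and ``index'' are applied to $\ell$ through $b$. A letter is \emph{blank} if it has order $0$ and is not radical.

For a word $w=w_1\cdots w_m$ and $f\in\DAs^{[s]}(m)$, we define $\langle f,w\rangle\in B^{\otimes s}$, linearly in $f$. If $f$ is a tensor product of monomials, this element is zero unless each $x_p$ occurs as $x_p^{(a(w_p))}$ in the tensor factor given by the colour of $w_p$. In that case we replace each $x_p^{(a(w_p))}$ by $b(w_p)$, and multiply by the sign of the permutation in which the odd elements appear. This is the Koszul sign rule, so it is compatible with substitutions and products.

For $s=1$, the element $\langle f,w\rangle$ is a value of one of the polynomials $f_\alpha$ on $G(B)$ with the Grassmann factor removed. So $\langle f,w\rangle=0$ for all $w$ if and only if $f\in DI$. For $s=2$ and a fixed distribution of colours, the pairing is, up to signs, the tensor product of two such pairings. In both cases, therefore, its kernel is the kernel of the projection $\DAs^{[s]}\to\calP^{[s]}$.

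A word $w$ is \emph{admissible} if $\langle f,w\rangle\ne0$ for some $f$. By Proposition~\ref{prop:weight}, this means that for each colour the letters of that colour have total weight $-1$ and their basis elements have a nonzero product in some order. There are finitely many admissible words of each length. The number $\rho(w)$ of radical letters is bounded on admissible words, since $J$ is nilpotent.

We divide letters into two \emph{classes}. In case~(I), the first class consists of the inert letters and the second of all other letters. In case~(II), the classes are the two colours. In any word, the leftmost letter of each class that occurs is \emph{marked}.

We order letters by their orders, breaking ties by a fixed total order on the pairs $(b,\gamma)$. We also put
\[
\omega(\ell)=\begin{cases}
6&\text{if $a(\ell)=0$ and $b(\ell)$ is one of the $e_i$,}\\
4&\text{if $a(\ell)=0$ and $b(\ell)$ is one of the $c_i$,}\\
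1&\text{if $a(\ell)>0$ and $b(\ell)$ is one of the $e_i$,}\\
0&\text{otherwise,}
\end{cases}
\]
and let $\omega(w)$ be the sum of these numbers over the unmarked letters of $w$. Words of equal length are totally ordered by comparing the following data in turn, the larger datum giving the larger word.
\begin{enumerate}
\item The number $-\rho(w)$.
\item The class of $w_1$, and then the position $q(w)$ of the leftmost letter of the other class ($q(w)=\infty$ if there is none).
\item For each marked letter, starting with that of the first class: its order, and then whether it is radical (radical letters being larger).
\item The number $\omega(w)$.
\item The marked letters themselves, starting with that of the first class.
\item The word $\overline w$ obtained by replacing every blank letter by one new symbol $*$, smaller than all letters; these words are compared lexicographically.
\item The word $w$, compared lexicographically.
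\end{enumerate}

From now on, $N$ denotes an ideal of $\DAs$ in case~(I) and a right submodule of $\DAs^{[2]}$ in case~(II). Its space of leading coefficients at a word $w$ of length $m$ is
\[
N_w=\{\langle f,w\rangle : f\in N(m),\ \langle f,v\rangle=0\text{ for all }v>w\}\subset B^{\otimes s}.
\]

\subsection{Extensions of words}
Let $w$ be admissible, and let $p$ be a position such that $w$ has a non-inert letter of the colour of $w_p$. Let $i$ be the index of that letter. An \emph{elementary extension} $w^+$ of $w$ at $p$ is obtained by adding $r\in\{0,2\}$ to the order of $w_p$ and inserting new letters. The new letters have the colour of $w_p$ and basis elements $e_i$ or $c_i$, and they may be placed anywhere to the right of the marked letter of their class. We require one of the following.
\begin{itemize}
\item[(a)] $r=2$, the order of $w_p$ is positive, and the new letters are two equal blank letters.
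\item[(b)] $r=0$, the letter $w_p$ is marked and not inert, and the new letters form a nonempty collection of total weight $0$ in which $c_i$ occurs an even number of times.
\end{itemize}
The word $w^+$ has the same marked positions as $w$. It is admissible, because factors $e_i$ and $c_ic_i$ can be inserted into a walk at the moment when it visits $i$.

\begin{proposition}\label{prop:ext}
If $w^+$ is an elementary extension of $w$, then $N_w\subset N_{w^+}$.
\end{proposition}

\begin{proof}
We index variables by the positions of $w^+$, and call these positions old or new. Let $f\in N$ be an element in the old variables with $\langle f,v\rangle=0$ for all $v>w$. For a new position $z$, put $a_z=a(w^+_z)$. Split the new positions carrying $c_i$ into $h$ pairs. Let $u$ be the product, in any order, of the commutators $\bigl[x_y^{(a_y)},x_z^{(a_z)}\bigr]$ over these pairs and of the elements $x_z^{(a_z)}$ over the remaining new positions. It has weight $-r$. For a word $v$ of the length of $w^+$, let $u(v)\in B$ be the result of replacing each $x_z^{(a_z)}$ in $u$ by $b(v_z)$ and each commutator by a supercommutator. Thus $u(w^+)=2^he_i$.

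If $w_p$ is not inert, let $g$ be obtained from $f$ by the substitution $x_p\mapsto x_p^{(r)}u$ when $b(w_p)\in Be_i$, and by the substitution $x_p\mapsto ux_p^{(r)}$ otherwise; in the latter case $b(w_p)\in e_iB$. If $w_p$ is inert, then by Lemma~\ref{lem:walk} we are in case~(I), $w_p$ is the marked letter of the first class, and $\langle f,w\rangle$ lies in $Be_i$ or in $e_iB$. Accordingly, we put $g=f''u$ or $g=uf''$. In all cases $g\in N$, by Proposition~\ref{prop:weight}.

By the Leibniz rule, $\langle g,v\rangle$ is a sum of terms indexed by words $v^\circ$ on the old positions, each term depending linearly on $\langle f,v^\circ\rangle$. A nonzero term has the following properties.
\begin{itemize}
\item If $w_p$ is not inert, then $v^\circ$ agrees with $v$ at all old positions other than $p$. The letters of $v$ at $p$ and at the new positions have the colour of $v^\circ_p$. The element $b(v^\circ_p)$ occurs in the product of $b(v_p)$ and $u(v)$, taken in the order used to define $g$. Finally,
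\begin{equation}\label{eq:orders}
a(v_p)\ge r,\qquad a(v_z)\ge a_z,\qquad a(v_p)+\sum_{z\text{ new}}\bigl(a(v_z)-a_z\bigr)=a(v^\circ_p)+r.\tag{$\dagger$}
\end{equation}
\item If $w_p$ is inert, then $v^\circ$ is obtained from the old part of $v$ by lowering some orders by $2$ in total, and the new letters of $v$ have order $0$. The term is a scalar multiple of the product of $\langle f,v^\circ\rangle$ and $u(v)$.
\end{itemize}

We claim that for $v\ge w^+$ a nonzero term can only have $v=w^+$ and $v^\circ=w$. That term equals $\pm2^h\langle f,w\rangle$, so the claim implies the proposition.

Fix a nonzero term with $v\ge w^+$. Then $v^\circ\le w$. We go through the data (1)--(7), showing each time that the datum of $v$ does not exceed that of $w^+$. Since $v\ge w^+$, these data must be equal, and this will also force equality of the corresponding data of $v^\circ$ and $w$.

\emph{Datum} (1). A product of non-radical basis elements has no radical component, so $\rho(v)\ge\rho(v^\circ)\ge\rho(w)=\rho(w^+)$. Hence all four numbers are equal. If $w_p$ is inert, it follows that no new letter of $v$ is radical. If $w_p$ is not inert, then among $v_p$ and the new letters of $v$ exactly one is radical if $v_p^\circ$ is, and none otherwise. In the latter case of non-inert $w_p$, the element $b(v_p^\circ)$ thus occurs in a nonzero product of at least two basis elements, at most one of which is radical. No factor of such a product is inert, and the product lies in some $e_jB$ or $Be_j$ with $j\ne0$. So neither $v_p$ nor $v^\circ_p$ is inert. In all cases, $v$ and $v^\circ$ have the same class at each old position.

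\emph{Datum} (2). The first position is old. Therefore the first letters of all four words have the same class, and then $q(v)\le q(v^\circ)\le q(w)=q(w^+)$. Hence the four words have the same marked positions, with the same classes.

\emph{Datum} (3). If $p$ is unmarked, then $v$ and $v^\circ$ have the same marked letters, as do $w^+$ and $w$, and there is nothing more to check. If $w_p$ is inert, its order is compared first, and $a(v_p)\le a(v^\circ_p)+2\le a(w^+_p)$; equality means that only the order at $p$ was lowered. If $w_p$ is marked and not inert, then \eqref{eq:orders} gives $a(v_p)\le a(v^\circ_p)+r$, and $v_p$ can be radical only if $v^\circ_p$ is. Again the data must be equal. We conclude that whenever $p$ is marked, we have $a(v_p)=a(v_p^\circ)+r$, and each new letter $v_z$ is non-radical of order $a_z$.

\emph{Datum} (4). The supercommutator of two non-radical basis elements vanishes unless both are equal to the same $c_j$. So, if $p$ is marked, the paired positions of $v$ carry elements $c_j$. At each of the other new positions we have $\omega(v_z)\le\omega(w_z^+)$, with equality only if $v_z$ carries some $e_j$.

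If $p$ is unmarked, the extension is of type (a). Denoting the new positions by $y$ and $z$, we have
\[
\omega(v)-\omega(v^\circ)=\omega(v_y)+\omega(v_z)+\omega(v_p)-\omega(v^\circ_p),
\]
where $\omega(v_p)\le1$ because $a(v_p)\ge2$. If $u$ is the product of $x_y$ and $x_z$, then $\omega(w^+)-\omega(w)=12$, while the displayed difference is at most $6+4+1$ unless $v_y$ and $v_z$ are both blank and even. If $u$ is their commutator, then $\omega(w^+)-\omega(w)=8$. Here the displayed difference is at most $6+0+1$ if one of $v_y,v_z$ is radical. Otherwise both carry $c_j$, and the difference is at most $4+0+1$ unless both are blank. In the two remaining situations, $u(v)$ is a multiple of some $e_j$, so $v_p$ is $v_p^\circ$ with its order raised by $2$. Then $\omega(v_p)\le\omega(v^\circ_p)$, with equality only if $v^\circ_p$ is not blank.

Thus $\omega(v)-\omega(v^\circ)\le\omega(w^+)-\omega(w)$ in all cases, and equality is forced. It follows that $u(v)=2^he_j$ for some $j$. The word $v$ is obtained from $v^\circ$ by adding $r$ to the order at $p$ and inserting letters that differ from the new letters of $w^+$ at most in their common colour and their common index $j$. If $w_p$ is not inert, this colour and this index are determined by $v^\circ_p$. If $w_p$ is inert, then by Lemma~\ref{lem:walk} the index $j$ is that of the marked letter of the second class of $v^\circ$.

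\emph{Data} (5)--(7). Adding $r$ to the orders of two letters preserves their comparison. So datum~(5) shows that $v^\circ$ and $w$ have the same marked letters. If $p$ is unmarked, then neither $v_p^\circ$ nor $w_p$ is blank and all new letters are blank. Hence $\overline v$ and $\overline{w^+}$ arise from $\overline{v^\circ}$ and $\overline w$ by the same strictly monotone operation, and datum~(6) gives $\overline{v^\circ}=\overline w$. Whether $p$ is marked or not, we now have $v_p^\circ=w_p$, and the new letters of $v$ and $w^+$ coincide. The remaining lexicographic comparisons of $v$ with $w^+$ are therefore the same as those of $v^\circ$ with $w$. As $v\ge w^+$ and $v^\circ\le w$, we obtain $v=w^+$ and $v^\circ=w$.
\end{proof}

\subsection{Ascending chains}
For admissible words $w$ and $\tilde w$, we write $w\trianglelefteq\tilde w$ if the following two conditions hold.
\begin{itemize}
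\item The words have equally many radical letters and equally many marked letters. For each colour, the numbers of odd non-radical letters in the two words have the same parity, and so do the numbers of odd blank letters.
\item The letters of $w$ can be matched, preserving their order, with a subsequence of the letters of $\tilde w$, as follows. Matched letters have the same basis element and colour, and are either both marked or both unmarked. Their orders $a$ and $\tilde a$ satisfy $a=\tilde a=0$, or else $0<a\le\tilde a$ and $a\equiv\tilde a\pmod2$.
\end{itemize}
The first condition is an equivalence relation with finitely many classes. The second is the subsequence order on words over an alphabet that is a finite union of well-ordered chains. By Higman's lemma \cite[Th.~4.3]{Hig}, finite words over a well-quasi-ordered alphabet are well-quasi-ordered by the subsequence order. Hence every infinite sequence of admissible words has an infinite subsequence that is increasing for $\trianglelefteq$.

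\begin{lemma}\label{lem:mono}
If $w\trianglelefteq\tilde w$, then $N_w\subset N_{\tilde w}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:ext}, it suffices to pass from $w$ to $\tilde w$ by elementary extensions. The unmatched letters of $\tilde w$ are neither radical nor marked, so each of them is to the right of the marked letter of its class.

We treat one colour at a time. Let $2n$ be the total increase of the orders of matched letters of that colour. The colour has weight $-1$ in both words, so its unmatched letters have total weight $-2n$. If there are no such letters, then $n=0$ and there is nothing to do. Otherwise, by Lemma~\ref{lem:walk}, they have a common index $i$, and the marked letter of their class is a non-inert letter of the same colour and index.

At least $2n$ of these unmatched letters are blank, and an even number of the blank ones carry $c_i$. So we can choose $n$ disjoint pairs of equal blank letters among them. We use these pairs in $n$ extensions of type~(a), raising all matched letters to their orders in $\tilde w$. The unmatched letters that remain, if any, have total weight $0$, and an even number of them carry $c_i$. One extension of type~(b) inserts them all.
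\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ACC}]
Suppose that there is an infinite strictly ascending chain, and let $N^1\subsetneq N^2\subsetneq\cdots$ be its preimage in $\DAs^{[s]}$. For each $N=N^k$, the dimension of the image of $N(m)$ in $\calP^{[s]}(m)$ is the sum of $\dim N_w$ over all admissible words $w$ of length $m$. So for each $k$ there is an admissible word $w(k)$ with $N^k_{w(k)}\subsetneq N^{k+1}_{w(k)}$. Choose $k_1<k_2<\cdots$ with $w(k_1)\trianglelefteq w(k_2)\trianglelefteq\cdots$. Lemma~\ref{lem:mono} gives
\[
N^{k_1}_{w(k_1)}\subsetneq N^{k_1+1}_{w(k_1)}\subset N^{k_2}_{w(k_2)}\subsetneq N^{k_2+1}_{w(k_2)}\subset\cdots,
\]
which is impossible in the finite-dimensional space $B^{\otimes s}$.
\end{proof}

\subsection{Specht property for derived varieties}
The field $\kk$ is again an arbitrary field of zero characteristic. We can now prove our main results.

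\begin{theorem}\label{th:DCC}
The variety $D\V$ satisfies the descending chain condition on subvarieties if and only if $\V$ satisfies \eqref{P2}. Otherwise $D\V$ has at least a continuum of subvarieties.
\end{theorem}

\begin{proof}
If \eqref{P2} holds, apply Theorem~\ref{th:ACC}(I). If it fails, different subsets of the sequence from Theorem~\ref{th:indep} define different subvarieties, and its initial segments define an infinite descending chain.
\end{proof}

\begin{theorem}\label{th:Specht}
For a proper variety $\V$ of associative algebras, the following are equivalent:
\begin{itemize}
\item[(i)] $D\V$ has the Specht property;
\item[(ii)] $D\V$ has a finite basis of identities;
\item[(iii)] $\V$ contains neither $A$ nor $A^{\op}$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Theorem~\ref{th:nfb}. Assume (iii), that is, \eqref{P1} (Proposition~\ref{prop:A}). By Theorem~\ref{th:ACC}(I), every ideal of $\calP=\DAs/DI$ is finitely generated. It remains to prove that $D\V$ itself is finitely based, for which we use an analogue of Hopf's formula for second homology. We may assume that $\V$ contains a nonzero algebra.

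Let $\Mag$ be the free operad on $\prec$ and $\succ$, and let $K$ be the kernel of the projection $\Mag\to\calP$; note that $K(1)=0$. Let $K_0\subset K$ be spanned by the multilinear products $f\prec g$ and $f\succ g$ in which $f$ or $g$ belongs to $K$. Splitting a tree at its root identifies the part of $\Mag$ of arity at least $2$ with $\Mag^{[2]}\oplus\Mag^{[2]}$, compatibly with substitutions. The quotient of this part by $K_0$ is $\calP^{[2]}\oplus\calP^{[2]}$. So $K/K_0$ is a right submodule of $\calP^{[2]}\oplus\calP^{[2]}$, and it is finitely generated by Theorem~\ref{th:ACC}(II).

Lift its generators to $K$, and let $L\subset K$ be the ideal of $\Mag$ that they generate. Then $K=L+K_0$. If $K$ and $L$ agree in arities less than $m$, then $K_0(m)\subset L(m)$, so they agree in arity $m$. By induction, $K=L$.
\end{proof}

For unital algebras, the two theorems merge into a single criterion.

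\begin{corollary}\label{cor:unital}
Let $\V$ be generated by a unital PI-algebra $R$. Each of the following properties of $D\V$ is equivalent to the Lie nilpotence of $R$: the finite basis property, the Specht property, and the descending chain condition on subvarieties.
\end{corollary}

\begin{proof}
In a Lie nilpotent algebra we have $[x,e,\ldots,e]=0$, so the off-diagonal Peirce components vanish. Thus Lie nilpotence implies \eqref{P1}. By Theorems~\ref{th:DCC} and~\ref{th:Specht}, it is enough to show that \eqref{P2} implies Lie nilpotence. We may assume that $R\ne0$.

The algebra of upper triangular $2\times2$ matrices violates \eqref{P2}, so some multilinear identity $f$ of $R$ does not vanish on its basis $1,e_{11},e_{12}$. As $f$ vanishes on commutative algebras, a nonzero evaluation uses $e_{12}$ exactly once. Replacing $e_{12}$ by $x$ and $e_{11}$ by $y$ in that evaluation, we obtain an identity $P(L_y,R_y)x=0$ of $R$. Here $P(\lambda,\mu)$ is a nonzero homogeneous polynomial, and $L_y,R_y$ are the operators of left and right multiplication. Shifting $y$ by scalars shows that $(\partial_\lambda+\partial_\mu)P$ also gives an identity. The last nonzero polynomial obtained by repeating this is a multiple of a power of $\lambda-\mu$. So $R$ satisfies an Engel identity. By Zelmanov's theorem \cite{Zel}, a Lie algebra of zero characteristic with such an identity is nilpotent.
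\end{proof}

Together with Proposition~\ref{prop:DI}, this settles the finite basis problem for the most familiar examples.

\begin{corollary}
Equip $R[t]$ with the operations $fg'$ and $f'g$. If $R$ is the algebra of all, or of all upper triangular, $n\times n$ matrices with $n\ge2$, then $R[t]$ has no finite basis of identities, and its variety has at least a continuum of subvarieties. If $R$ is the Grassmann algebra, then the variety generated by $R[t]$ has the Specht property.
\end{corollary}

\begin{proof}
The matrix algebras violate \eqref{P2}, and the Grassmann algebra satisfies $[[x,y],z]=0$.
\end{proof}

Varieties that are not generated by unital algebras give further positive cases. Recall that Novikov dialgebras form the variety derived from perm algebras \cite{MS}, which are, up to passing to the opposite variety, the associative algebras satisfying $xyz=xzy$.

\begin{corollary}
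The variety of Novikov dialgebras has the Specht property.
\end{corollary}

\begin{proof}
For $a\in R_{00}$, $b\in R_{01}$ and $c\in R_{10}$, we have $ab=abe=aeb=0$ and $ca=eca=eac=0$. So \eqref{P1} holds.
\end{proof}

We conclude with an example separating the two main theorems. The variety defined by $x_1x_2[x_3,x_4]=0$ contains $A$. It also satisfies \eqref{P2}, since $a_1a_2b=a_1a_2[b,e]=0$ for $b\in R_{01}$, and $c=ee[e,c]=0$ for $c\in R_{10}$. Its derived variety therefore has no finite basis of identities, although each of its subvarieties is defined within it by finitely many identities.

\end{document}
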